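\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\medskip}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{The Exact Number of Characters Needed to Identify Trees of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A collection of characters identifies an $X$-tree $T$ if the characters are convex on $T$ and every $X$-tree on which they are convex refines $T$. Four characters suffice for every binary tree. For trees of maximum degree $d$, Bordewich, Semple and Steel showed in 2006 that the required number lies between $\log_2 d$ and $4\lceil\log_2(d-2)\rceil+4$. We close this gap. For $k\ge 4$, every $X$-tree of maximum degree $d$ can be identified by $k$ characters if and only if $d-1\le\max_w\binom{k-w}{w}$. Hence the worst case requires $(1+o(1))\log_\varphi d$ characters, where $\varphi$ is the golden ratio.
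\end{abstract}

\section{Introduction}

Evolutionary trees are often inferred from characters, each of which assigns a state to the taxa under study. If no state arises more than once, then the character is convex on the true tree, and one can ask how few such characters can determine that tree. Semple and Steel \cite{ss02} proved that five characters are enough for every binary tree, whatever its size, and that three are not always enough. Huber, Moulton and Steel \cite{hms05} showed that the correct number is four. For trees with vertices of higher degree the answer depends on the maximum degree, and it has been known only up to a factor of about four \cite{bss06}.

Formally, for a non-empty finite set $X$, an {\em $X$-tree} is a finite tree $T$ together with a map from $X$ to its vertex set whose image contains all vertices of degree at most~2. The vertices in the image are called {\em labelled}. If the map is a bijection onto the leaves, then $T$ is {\em phylogenetic}. For $A\subseteq X$, we write $T(A)$ for the smallest subtree of $T$ containing the image of $A$. Deleting an edge of $T$ divides $X$ into two parts, and this bipartition is a {\em split} of $T$. An $X$-tree $T'$ {\em refines} $T$ if every split of $T$ is a split of $T'$; equivalently, $T$ arises from $T'$ by contracting edges (see \cite{ss03}).

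A {\em character} is a function $\chi$ from a non-empty subset of $X$ to a set of {\em states}. It is {\em convex} on $T$ if the subtrees $T(\chi^{-1}(\alpha))$ for different states $\alpha$ are vertex-disjoint. A collection of characters {\em identifies} $T$ if its members are convex on $T$ and every $X$-tree on which they are all convex refines $T$. Since convexity is preserved under refinement, this is the most that characters can achieve. We allow a collection to contain repeated characters.

Bordewich, Semple and Steel \cite{bss06} proved that an $X$-tree of maximum degree $d\ge3$ can always be identified by $4\lceil\log_2(d-2)\rceil+4$ characters, and never by fewer than $\log_2 d$. We know of no later improvement of either bound. Our main result determines the worst case exactly. To state it, let
$$G(k)=\max_{0\le w\le k/2}\binom{k-w}{w}.$$

\begin{theorem}
\label{upper}
Let $k\ge4$. Every $X$-tree of maximum degree at most $G(k)+1$ is identified by a collection of $k$ characters.
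\end{theorem}

\begin{theorem}
\label{lower}
Let $k\ge1$ and $d\ge G(k)+2$. There is a phylogenetic tree $T$ of maximum degree $d$ that is not identified by any collection of $k$ characters. Moreover, any $k$ characters that are convex on $T$ are all convex on some phylogenetic tree that does not refine $T$.
\end{theorem}

Thus the largest degree for which $k$ characters always suffice is as follows.
\begin{center}
\begin{tabular}{c|ccccccccccc}
$k$ & 4&5&6&7&8&9&10&11&12&13&14\\ \hline
$G(k)+1$ & 4&5&7&11&16&22&36&57&85&127&211
\end{tabular}
\end{center}
In particular, the four-character theorem of \cite{hms05} extends to maximum degree~4 but not to maximum degree~5. For maximum degree 211 the worst case is 14 characters, whereas the earlier upper bound is 36.

Theorems \ref{upper} and \ref{lower} are proved in Sections \ref{secupper} and \ref{seclower}. In Section~\ref{secmin} we determine the best case as well, so that both bounds of \cite{bss06} are replaced by sharp ones.

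\section{Proof of Theorem \ref{upper}}
\label{secupper}

We use two standard facts about a family of subtrees of a finite tree. If its members intersect pairwise, then they have a common vertex (the Helly property). Its intersection graph is {\em chordal}, that is, it has no induced cycle of length at least four \cite{b74}.

As in \cite{hms05,bss06}, our characters come from colouring the edges of $T$. Let $[k]=\{1,\dots,k\}$. A {\em $k$-colouring} of an $X$-tree $T$ assigns a set $F(e)\subseteq[k]$ to every edge $e$. For a vertex $u$ we put $F(u)=\emptyset$. We call $F$ {\em separating} if
\begin{equation}
\label{sep}
F(e)\not\subseteq F(a)\cup F(b)
\end{equation}
whenever $e=uu'$ is an edge, $a$ is either $u$ or another edge at $u$, and $b$ is either $u'$ or another edge at $u'$.

For $j\in[k]$, delete all edges $e$ with $j\in F(e)$, and let $\chi_j$ send each element of $X$ to the component that contains its image. This character is convex on $T$. For a vertex $u$ of $T$, let $X_j(u)$ be the set of elements of $X$ sent to the component containing $u$.

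\begin{lemma}
\label{local}
Let $F$ be a separating $k$-colouring of $T$, let $T'$ be an $X$-tree on which $\chi_1,\dots,\chi_k$ are convex, and put $S_j(u)=T'(X_j(u))$. If $B(u)=\bigcap_{j\in[k]}S_j(u)$ is non-empty for every vertex $u$ of $T$, then $T'$ refines $T$.
\end{lemma}
\pf
For an edge $e=uu'$ of $T$, let $B(e)$ be the smallest subtree of $T'$ containing $B(u)$ and $B(u')$. If $j\notin F(e)$, then $B(e)\subseteq S_j(u)=S_j(u')$. If $j\in F(e)$, then $S_j(u)$ and $S_j(u')$ are disjoint by convexity. For $a,e,b$ as in (\ref{sep}), choose $j\in F(e)\setminus(F(a)\cup F(b))$. Then $B(a)\subseteq S_j(u)$ and $B(b)\subseteq S_j(u')$, so
\begin{equation}
\label{disj}
B(a)\cap B(b)=\emptyset.
\end{equation}

Fix an edge $e$ of $T$ and let $T_1$ and $T_2$ be the components of $T-e$. For $t=1,2$, let $B_t$ be the union of the sets $B(c)$ over all vertices and edges $c$ of $T_t$. Then $B_t$ is a subtree of $T'$, and it contains the image in $T'$ of every element of $X$ that labels a vertex of $T_t$.

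We claim that $B_1\cap B_2=\emptyset$. Let $c_0$ be a vertex or edge of $T_1$, let $c_s$ be a vertex or edge of $T_2$, and let $c_1,\dots,c_{s-1}$ be the edges, in order, of the shortest path joining them. This path contains $e$, so $s\ge2$. Consecutive members of the sequence $B(c_0),\dots,B(c_s)$ intersect, while members two steps apart are disjoint by (\ref{disj}). If two non-consecutive members intersected, then a closest such pair would close an induced cycle of length at least four, contradicting chordality. This proves the claim.

Any edge of the path from $B_1$ to $B_2$ in $T'$ now induces the same split as~$e$.
\epf

Next we construct the colouring. We may assume that $T$ has an edge, and we root $T$ at a leaf. Every other vertex then has one {\em parent edge}, and the remaining edges at a vertex are its {\em child edges}. For $1\le s\le\lfloor k/2\rfloor$, we call the colours $2s-1$ and $2s$ {\em twins}.

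For binary trees and $k=4$, the colouring below is essentially the one of \cite{hms05}. The idea of choosing each set in the complement of its predecessor is known from write-unidirectional memories, where it also leads to the golden ratio \cite{s89}.

\begin{lemma}
\label{colour}
Let $k\ge4$ and let $T$ have maximum degree at most $G(k)+1$. Then $T$ has a $k$-colouring by non-empty sets such that the following statements hold at every vertex $u$.
\begin{enumerate}
\item[(C1)] The sets on the child edges of $u$ are pairwise incomparable, and they are disjoint from the set on the parent edge of $u$.
\item[(C2)] If $u$ has at least two child edges and $i,j\in[k]$ are not twins (possibly $i=j$), then $u$ has a child edge $b$ with $i,j\notin F(b)$.
\end{enumerate}
\end{lemma}
\pf
Let $w$ be the least integer with $\binom{k-w}{w}=G(k)$, and note that $w\ge1$. We first show that $k\ge3w+1$ or $(k,w)=(6,2)$. This is clear for $w=1$. For $w\ge2$, put $s=k-2w+1$. The inequality $\binom{k-w}{w}>\binom{k-w+1}{w-1}$ is equivalent to $s(s+1-w)>w^2$. If $k\le3w$, then $1\le s\le w+1$, so $2(w+1)>w^2$. This forces $w=2$, and then $s=3$ and $k=6$. In all cases we have $w<\lfloor k/2\rfloor$.

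We colour the edges from the root downwards, using sets of size at most $w$. The edge at the root receives $\{1\}$. Let $u$ be a vertex with $t\ge1$ child edges whose parent edge $e$ is already coloured. Since $|F(e)|<\lfloor k/2\rfloor$, there is a set $\Omega\subseteq[k]\setminus F(e)$ of size $k-w$ that contains a pair of twins.

If $t\le k-w$, we give the child edges distinct singletons from $\Omega$, using a pair of twins when $t=2$. Then (C1) and (C2) hold at $u$.

If $t>k-w$, we give them distinct $w$-subsets of $\Omega$. This is possible because $t\le G(k)$, and it ensures (C1). To obtain (C2) when $k\ge3w+1$, arrange $\Omega$ on a circle and include all $k-w$ arcs of $w$ consecutive elements among the chosen sets. As $|\Omega|\ge2w+1$, any two colours are avoided by one of these arcs.

In the remaining case $(k,w)=(6,2)$ we have $|\Omega|=4$ and $t\in\{5,6\}$. We use all 2-subsets of $\Omega$, except that for $t=5$ we omit the complement in $\Omega$ of a pair of twins. Again any two colours that are not twins are avoided by a chosen set.
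\epf

We can now prove Theorem \ref{upper}. Let $F$ be as in Lemma \ref{colour}. By (C1), $F$ is separating. Let $T'$ and $S_j(u)$ be as in Lemma \ref{local}. By that lemma and the Helly property, it suffices to show that
\begin{equation}
\label{meet}
S_i(u)\cap S_j(u)\ne\emptyset\qquad\mbox{for all vertices $u$ and all $i,j\in[k]$.}
\end{equation}
Passing from $u$ to a child along an edge whose set contains neither $i$ nor $j$ changes neither $X_i(u)$ nor $X_j(u)$. We may therefore assume that $u$ has no such child edge. If $u$ is labelled, then its labels lie in $X_i(u)\cap X_j(u)$ and we are done. Otherwise $u$ is not the root and has at least two child edges, so $i$ and $j$ are twins by (C2). In particular, (\ref{meet}) is proved, at every vertex, for colours that are not twins.

In the remaining case, (C2) provides a child edge of $u$ whose set avoids $j$, and hence contains $i$. Likewise the set of some child edge contains $j$. Let $e=uu'$ be the parent edge of $u$. By (C1) we have $i,j\notin F(e)$, so $S_i(u)=S_i(u')$ and $S_j(u)=S_j(u')$.

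Choose $h\in F(e)$. This colour is the twin of neither $i$ nor $j$. Therefore each of the disjoint subtrees $S_h(u)$ and $S_h(u')$ meets both $S_i(u)$ and $S_j(u)$. If $S_i(u)$ and $S_j(u)$ were disjoint, these four subtrees would form an induced cycle in the intersection graph. This proves (\ref{meet}).
\epf

\section{Proof of Theorem \ref{lower}}
\label{seclower}

Let $\chi_1,\dots,\chi_k$ be any characters that are convex on an $X$-tree $T$. Their {\em associated colouring} is defined by letting $F(e)$ be the set of all $j$ such that $e$ lies in none of the subtrees $T(\chi_j^{-1}(\alpha))$. We first show that condition (\ref{sep}) is necessary. Related conditions for sets of quartets that identify a tree were given in \cite{ghs08}.

\begin{lemma}
\label{swap}
Let $T$ be phylogenetic and let $a,e,b$ be the consecutive edges of a path in $T$. If $F(e)\subseteq F(a)\cup F(b)$, then $\chi_1,\dots,\chi_k$ are convex on a phylogenetic tree that does not refine $T$.
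\end{lemma}
\pf
Let $e=uu'$, where $a$ is incident with $u$ and $b$ with $u'$. Replace $e$ by a path $u,p,p',u'$. Move the end of $a$ from $u$ to $p'$ and the end of $b$ from $u'$ to $p$, and let $T'$ be the result after suppressing vertices of degree~2. Choose leaves $x,y,x',y'$ of $T$ that are reached from $e$ through $a$, through $b$, through a third edge at $u$, and through a third edge at $u'$, respectively. The split of $e$ separates $\{x,x'\}$ from $\{y,y'\}$, but in $T'$ the paths joining these two pairs share the edge $pp'$. So $T'$ does not refine $T$.

We check the convexity of $\chi_j$ before the suppression, which does not affect it. If $j\notin F(e)$, then the subtree of one state contains $u$ and $u'$, and no other state uses $a$ or $b$. Adding $p$ and $p'$ to this subtree keeps it connected. If $j\in F(e)$, then by symmetry we may assume $j\in F(a)$, so no state uses $a$ or $e$. If a state uses $b$, we extend its subtree by the path $u',p',p$. In both cases the states of $\chi_j$ lie in disjoint subtrees of the new tree.
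\epf

Put $D=d-1$, so that $D>G(k)\ge1$. Our plan is to attach a number to each edge of a deep $D$-ary tree and to show that (\ref{sep}) makes this number drop from every edge to one of its children. The next lemma supplies the weights for this. Its exceptional case is unavoidable: for $k=9$ and $D=22$, any choice of weights gives $\tau(2,3)\tau(3,2)=35\cdot15>D^2$.

\begin{lemma}
\label{weights}
There are a positive function $\psi$ on $\{0,\dots,k\}$, an integer $m$ with $0\le3m\le k$, and a real number $\gamma$ with $1\le\gamma\le\min\{5/4,\,k/(k-m)\}$ such that
$$\tau(y,z)=\binom{k-y}{z}\frac{\psi(z)}{\psi(y)}$$
satisfies $\tau(y,z)<\gamma D$ if $z<y=m$, and $\tau(y,z)<D$ for all other $y,z\in\{0,\dots,k\}$.
\end{lemma}
\pf
Write $G=G(k)$, and put
$$\psi_0(z)=\binom kz^{-1/2},\qquad R(y,z)=\binom{k-y}{z}\binom{k-z}{y},\qquad q(x)=x(k+1-x).$$
The identity $\binom ky\binom{k-y}z=\binom kz\binom{k-z}y$ gives $\binom{k-y}{z}\psi_0(z)/\psi_0(y)=\sqrt{R(y,z)}$. Call a pair $(y,z)$ {\em large} if $R(y,z)\ge D^2$. If no pair is large, take $\psi=\psi_0$, $m=0$ and $\gamma=1$. So suppose that a large pair exists.

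For $y+2\le z$ and $y+z\le k$ we have
\begin{equation}
\label{balance}
\frac{R(y+1,z-1)}{R(y,z)}=\frac{q(z)}{q(y+1)}=1+\frac{(z-y-1)(k-y-z)}{q(y+1)}\ge1.
\end{equation}
Since $R$ is symmetric and $R(y,y)\le G^2$, a large pair has an odd sum $2m-1\le k$, and then $(m-1,m)$ is large too. Put $r=k-2m+1$. We have $r\ge1$, because $r=0$ would give $R(m-1,m)=1$. Moreover,
$$R(m-1,m)=\binom{k-m}{m}^2\frac{q(m)}{r^2}=\binom{k-m+1}{m-1}^2\frac{(r+1)^2}{q(m)}.$$
Both binomial coefficients are at most $G$. Put $\gamma=(r+1)/r$. Comparing each expression with $G^2$, and then multiplying the two, we get
\begin{equation}
\label{narrow}
r^2<q(m)=m(m+r)<(r+1)^2\qquad\mbox{and}\qquad R(m-1,m)\le\gamma G^2.
\end{equation}
When $m\le k/2$ increases, $q(m)$ increases and $r$ drops by at least 2. Hence only one value of $m$ can satisfy (\ref{narrow}), and all large pairs have the same sum.

For $r\le3$, the solutions of the first part of (\ref{narrow}) are $(k,m)=(2,1)$, $(5,2)$ and $(6,2)$. Here $R(m-1,m)$ equals $2$, $18$ and $40$, while $(G+1)^2$ equals $4$, $25$ and $49$, so these pairs are not large. Thus $r\ge4$, which gives $\gamma\le5/4$ and $(r+1)^2<2r^2$. Now (\ref{narrow}) yields $2\le m<r$, and hence $3m\le k$. Also $mr\ge m+r-1=k-m$, which means that $\gamma\le k/(k-m)$.

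Since $q(m-1)\le q(m)<2r^2$, equation (\ref{balance}) gives
$$\frac{R(m-1,m)}{R(m-2,m+1)}=1+\frac{2r}{q(m-1)}\ge\gamma.$$
So $R(m-2,m+1)\le G^2$, and by (\ref{balance}) the only large pairs are $(m-1,m)$ and $(m,m-1)$.

Finally, for $m\le z<k-m$ the ratio
$$\frac{R(m,z+1)}{R(m,z)}=\frac{k-m-z}{z+1}\cdot\frac{k-m-z}{k-z}$$
decreases with $z$. At $z=m$ it equals $(r-1)^2/q(m+1)$, which is less than $1/\gamma$ because $q(m+1)\ge q(m)>r^2$. Therefore
\begin{equation}
\label{above}
\gamma R(m,z)\le R(m,m)\le G^2\qquad\mbox{for all $z>m$.}
\end{equation}

Let $\psi(m)=\psi_0(m)/\sqrt\gamma$, and let $\psi(z)=\psi_0(z)$ for $z\ne m$. If both or neither of $y,z$ equal $m$, then $\tau(y,z)=\sqrt{R(y,z)}<D$. For $y\ne m$ we have $\tau(y,m)=\sqrt{R(y,m)/\gamma}<D$, using (\ref{narrow}) when $y=m-1$. For $z\ne m$ we have $\tau(m,z)=\sqrt{\gamma R(m,z)}$. This is always less than $\gamma D$, and by (\ref{above}) it is less than $D$ when $z>m$.
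\epf

We now define the tree $T$. Let $N=2^{k+2^k}+2$. The root of $T$ is a leaf, and its edge has {\em level}~0. For $0\le\ell<N$, exactly $D$ edges of level $\ell+1$ are attached to the lower end of each edge $e$ of level $\ell$. We call them the {\em children} of $e$, and {\em siblings} of each other. With $X$ as its set of leaves, $T$ is a phylogenetic tree of maximum degree $d$.

Assume that Theorem \ref{lower} fails for $T$. By Lemma \ref{swap}, there is a $k$-colouring with $F(e)\not\subseteq F(a)\cup F(b)$ whenever $a$ is a sibling and $b$ is a child of $e$.

For an edge $e$ of level between 1 and $N-1$, a {\em key} of $e$ is an inclusion-minimal subset of $F(e)$ that is not contained in $F(a)$ for any sibling $a$ of $e$. This is a version of the own subsets used for cover-free families in \cite{eff82}. Keys are non-empty because $D\ge2$. For every child $b$ of $e$, the set $F(e)\setminus F(b)$ contains a key of $e$. In other words,
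\begin{equation}
\label{avoid}
\mbox{$F(b)$ is disjoint from some key of $e$.}
\end{equation}

Fix $\psi$, $m$ and $\gamma$ as in Lemma \ref{weights}. For every key $Z$ of $e$ with $|Z|=m$ and $Z\ne F(e)$, let $x_Z$ be the least element of $F(e)\setminus Z$. We call such a key {\em isolated} if it is the only key of $e$ contained in $Z\cup\{x_Z\}$, and {\em crowded} otherwise. Put $\theta(Z)=\gamma$ for isolated keys and $\theta(Z)=1$ for all other keys, and define
$$\omega(Z)=\theta(Z)\psi(|Z|),\qquad\Phi(e)=\sum_{Z\ {\rm key\ of}\ e}\omega(Z).$$

\begin{lemma}
\label{descent}
Every edge $e$ of level between $1$ and $N-2$ has a child $b$ with $\Phi(b)<\Phi(e)$.
\end{lemma}
\pf
Let $\cK$ be the family of all keys of all children of $e$. Every child has a key, and a key of one child is never contained in the colour set of another. Hence each member of $\cK$ belongs to a unique child, and $\cK$ is an antichain. Furthermore, if $Y\in\cK$ is isolated, then $Y\cup\{x_Y\}$ contains no other member of $\cK$.

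For every key $Z$ of $e$ we define numbers $p_Z(Y)\ge0$ with
\begin{equation}
\label{lym}
\sum_{Y\in\cK}p_Z(Y)\le1,
\end{equation}
by adapting Lubell's proof of Sperner's theorem \cite{l66}. Put $\Omega=[k]\setminus Z$ and $n=|\Omega|$. If $Y\not\subseteq\Omega$, let $p_Z(Y)=0$. For $Y\subseteq\Omega$, the number $p_Z(Y)$ will be the probability of an event $E_Y$ concerning a random ordering of $\Omega$, and we write
$$p_Z(Y)=c_Z(Y)\binom{n}{|Y|}^{-1}.$$

Suppose first that $Z$ is not crowded. We order $\Omega$ uniformly at random. If $Y$ is isolated and $x_Y\in\Omega$, let $E_Y$ be the event that $Y$ is an initial segment once $x_Y$ is deleted. Its probability is $1/\binom{n-1}{m}$, so
$$c_Z(Y)=\frac{n}{n-m}\ge\frac{k}{k-m}\ge\gamma.$$
For all other $Y\subseteq\Omega$, let $E_Y$ be the event that $Y$ is an initial segment, so that $c_Z(Y)=1$.

Suppose next that $Z$ is crowded. With probability $3/4$ we take a uniform ordering of $\Omega$, and with probability $1/4$ a uniform ordering among those that begin with $x_Z$. For every $Y\subseteq\Omega$, let $E_Y$ be the event that $Y$ is an initial segment. Then
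$$c_Z(Y)=\frac34+\frac{n}{4|Y|}\quad\mbox{if $x_Z\in Y$},\qquad c_Z(Y)=\frac34\quad\mbox{if $x_Z\notin Y$}.$$

In both constructions, $E_Y$ implies that some initial segment contains $Y$ and no other member of $\cK$. Initial segments are nested, so the events $E_Y$ are mutually exclusive, and (\ref{lym}) follows.

We first consider the case that $F(e)$ is itself a key of size $m$. Then $Z=F(e)$ is the only key of $e$, and $\Phi(e)=\psi(m)$. By (\ref{avoid}), the colour sets of all children avoid $Z$, so $c_Z(Y)\ge\theta(Y)$ for all $Y\in\cK$. By (\ref{lym}), there is a child $b$ such that the sum of $p_Z(Y)$ over its keys is at most $1/D$. No key $Y$ of $b$ has size at most $m$, since that would give
$$\frac1{p_Z(Y)}\le\binom{k-m}{|Y|}\le\binom{k-|Y|}{|Y|}<D.$$
Hence all keys $Y$ of $b$ satisfy $\tau(m,|Y|)<D$, and therefore $\omega(Y)<D\psi(m)p_Z(Y)$. Summing over them gives $\Phi(b)<\psi(m)=\Phi(e)$.

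In the remaining case, every key of $e$ of size $m$ is isolated or crowded. We claim that
\begin{equation}
\label{cover}
\sum_{Z\ {\rm key\ of}\ e}\frac{D\,\omega(Z)\,p_Z(Y)}{\omega(Y)}>1\qquad\mbox{for every $Y\in\cK$.}
\end{equation}
All summands are non-negative, and the summand of a key $Z$ disjoint from $Y$ is
$$t(Z)=\frac{D\,\theta(Z)\,c_Z(Y)}{\theta(Y)\,\tau(|Z|,|Y|)}.$$
By Lemma \ref{weights}, the denominator is always less than $\gamma D$, because $\theta(Y)\ne1$ requires $|Y|=m$. It is less than $D$ if $|Y|>m$.

Let $Y$ be a key of the child $b$, and use (\ref{avoid}) to choose a key $Z$ of $e$ disjoint from $F(b)$. There are three possibilities.
\begin{enumerate}
\item[(i)] $Z$ is not crowded. Then $c_Z(Y)\ge\theta(Y)$, since $F(b)$ avoids $Z$. Also $\tau(|Z|,|Y|)<\theta(Z)D$, since $Z$ is isolated if it has size $m$. Hence $t(Z)>1$.
\item[(ii)] $Z$ is crowded and $x_Z\in Y$. Here $n=k-m\ge2m$. If $|Y|\le m$, then $c_Z(Y)\ge5/4\ge\gamma$. If $|Y|>m$, then $c_Z(Y)\ge1$ and the denominator is less than $D$. In either case $t(Z)>1$.
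\item[(iii)] $Z$ is crowded and $x_Z\notin Y$. There is a second key $Z'\subseteq Z\cup\{x_Z\}$ of $e$, and it is also disjoint from $Y$. Both $c_Z(Y)$ and $c_{Z'}(Y)$ are at least $3/4$, so $t(Z)+t(Z')>3/(2\gamma)>1$.
\end{enumerate}
This proves (\ref{cover}). Multiplying by $\omega(Y)$, summing over $\cK$ and using (\ref{lym}), we obtain
$$\sum_{b\ {\rm child\ of}\ e}\Phi(b)=\sum_{Y\in\cK}\omega(Y)<D\,\Phi(e).$$
Since $e$ has $D$ children, one of them satisfies $\Phi(b)<\Phi(e)$.
\epf

Starting from an edge of level 1, Lemma \ref{descent} produces $N-1$ edges with pairwise different values of $\Phi$. However, $\Phi(e)$ is determined by $F(e)$ and the family of keys of $e$, so it takes at most $2^k\cdot2^{2^k}=N-2$ values. This contradiction proves Theorem \ref{lower}.
\epf

\section{Identifying Collections of Minimum Size}
\label{secmin}

For an $X$-tree $T$, let $\iota(T)$ be the least number of characters that identify $T$. Theorem \ref{lower} concerns particular trees. The following bound holds for every tree, and it sharpens the bound $\iota(T)\ge\log_2d$ of \cite{bss06}.

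\begin{lemma}
\label{sperner}
If $k$ characters identify an $X$-tree $T$ that has a vertex $u$ of degree $d\ge3$, then $d\le\binom{k}{\lfloor k/2\rfloor}$.
\end{lemma}
\pf
Let $F$ be the associated colouring. By Sperner's theorem, it suffices to show that $F(e)\not\subseteq F(a)$ for any two different edges $e=uu'$ and $a$ at $u$. Suppose that $F(e)\subseteq F(a)$. Move the end of $a$ from $u$ to $u'$, and suppress $u$ if it is now unlabelled and of degree~2. Call the resulting $X$-tree $T'$.

Any state whose subtree in $T$ uses $a$ also uses $e$. Hence all the characters are convex on $T'$. Let $\{A,A'\}$ be the split of $T$ induced by $e$, with $A$ on the side of $u$. Then $T'(A')$ contains $u'$, because $u'$ is labelled or has degree at least 3 in $T$. The subtree $T'(A)$ also contains $u'$, because $A$ has elements beyond $a$ and beyond a third edge at $u$. So $T'$ does not refine $T$, a contradiction.
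\epf

We can now give both extreme values of $\iota$ for each maximum degree.

\begin{corollary}
\label{extremes}
Let $d\ge3$. Over all $X$-trees $T$ of maximum degree $d$, with $X$ arbitrary,
\begin{eqnarray*}
\min_T\iota(T)&=&\min\Big\{k:\binom{k}{\lfloor k/2\rfloor}\ge d\Big\},\\
\max_T\iota(T)&=&\min\{k\ge4:G(k)\ge d-1\}.
\end{eqnarray*}
\end{corollary}
\pf
Let $k$ be the right-hand side of the first equation. By Lemma~\ref{sperner}, $\iota(T)\ge k$ for every $T$. For equality, take a star with $d$ leaves in which all vertices are labelled, and colour its edges with distinct $\lfloor k/2\rfloor$-subsets of $[k]$. This colouring is separating. Each set $B(u)$ in Lemma \ref{local} contains the image of a label of $u$, so the resulting $k$ characters identify the star.

Now let $k$ be the right-hand side of the second equation. By Theorem~\ref{upper}, $\iota(T)\le k$ for every $T$. If $d\ge4$, then $d\ge G(k-1)+2$, where for $k=4$ we use $G(3)=2$. Theorem \ref{lower} then provides a tree with $\iota(T)\ge k$. If $d=3$, then $k=4$. By \cite{ss02}, there is a binary phylogenetic tree $T$ such that any three characters convex on $T$ are also convex on a different phylogenetic tree. Since $T$ has no proper refinement, $\iota(T)\ge4$.
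\epf

Finally, we record the growth of these two quantities. Let $\varphi=(1+\sqrt5)/2$. Comparing consecutive terms shows that $\binom{k-w}{w}$ is largest for $w=(5-\sqrt5)k/10+O(1)$. Stirling's formula then gives $G(k)=\Theta(\varphi^k/\sqrt k)$, and likewise $\binom{k}{\lfloor k/2\rfloor}=\Theta(2^k/\sqrt k)$. Corollary \ref{extremes} therefore implies the following.

\begin{corollary}
Over all $X$-trees $T$ of maximum degree $d$, as $d\to\infty$,
\begin{eqnarray*}
\min_T\iota(T)&=&\log_2d+\tfrac12\log_2\log d+O(1),\\
\max_T\iota(T)&=&\log_\varphi d+\tfrac12\log_\varphi\log d+O(1).
\end{eqnarray*}
In particular, the least constant $c$ such that $(c+o(1))\log_2d$ characters always suffice is $1/\log_2\varphi=1.4404\ldots$
\end{corollary}

\begin{thebibliography}{9}

\bibitem{bss06}
M.~Bordewich, C.~Semple and M.~Steel, Identifying $X$-trees with few characters, {\em Electron. J. Combin.} 13 (2006), \#R83.

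\bibitem{b74}
P.~Buneman, A characterisation of rigid circuit graphs, {\em Discrete Math.} 9 (1974), 205--212.

\bibitem{eff82}
P.~Erd\H{o}s, P.~Frankl and Z.~F\"uredi, Families of finite sets in which no set is covered by the union of two others, {\em J. Combin. Theory Ser.~A} 33 (1982), 158--166.

\bibitem{ghs08}
S.~Gr\"unewald, P.~J.~Humphries and C.~Semple, Quartet compatibility and the quartet graph, {\em Electron. J. Combin.} 15 (2008), \#R103.

\bibitem{hms05}
K.~T.~Huber, V.~Moulton and M.~Steel, Four characters suffice to convexly define a phylogenetic tree, {\em SIAM J. Discrete Math.} 18 (2005), 835--843.

\bibitem{l66}
D.~Lubell, A short proof of Sperner's lemma, {\em J. Combin. Theory} 1 (1966), 299.

\bibitem{ss02}
C.~Semple and M.~Steel, Tree reconstruction from multi-state characters, {\em Adv. Appl. Math.} 28 (2002), 169--184.

\bibitem{ss03}
C.~Semple and M.~Steel, {\em Phylogenetics}, Oxford University Press, 2003.

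\bibitem{s89}
G.~Simonyi, On write-unidirectional memory codes, {\em IEEE Trans. Inform. Theory} 35 (1989), 663--667.

\end{thebibliography}

\end{document}
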